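\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Duv}{\mathcal D_{uv}}
\DeclareMathOperator{\dv}{div}

\title[Absolute values and symmetry results for elliptic systems]
{Absolute values of derivatives and symmetry\\ results for elliptic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Dipierro's theorem on the one-dimensional symmetry of
monotone and stable solutions of the possibly degenerate system
\[
\dv\big(a(|\nabla u|)\nabla u\big)=F_1(u,v),\qquad
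\dv\big(b(|\nabla v|)\nabla v\big)=F_2(u,v),
\]
with $F\in C^{1,1}_{loc}(\R^2)$. Stability makes the absolute value of each
directional derivative a supersolution of a scalar equation, and symmetry follows
from the strong maximum principle. Neither a geometric Poincar\'e inequality nor a
Liouville theorem is used. We also make a necessary correction to the definition
of stability when $F$ is not $C^2$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns entire solutions of quasilinear elliptic systems whose
ellipticity may degenerate. Its purpose is to give a simpler proof of the symmetry
theorem of Dipierro \cite[Theorem 1.3]{D}.

The model problem comes from phase separation:
\begin{equation}\label{model}
\Delta u=uv^2,\qquad \Delta v=vu^2,\qquad u,v>0.
\end{equation}
In \cite{BLWZ}, monotone solutions of \eqref{model} in $\R^2$ with at most linear
growth were shown to depend on one variable, in analogy with De Giorgi's
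conjecture. In \cite{BTWW}, monotonicity was relaxed to stability. General
semilinear gradient systems were treated in \cite{FG}.

The setting of \cite{D} is the system
\begin{equation}\label{system}
\begin{cases}
\dv\big(a(|\nabla u|)\nabla u\big)=F_1(u,v),\\
\dv\big(b(|\nabla v|)\nabla v\big)=F_2(u,v)
\end{cases}
\qquad\text{in }\R^n.
\end{equation}
Here $F\in C^{1,1}_{loc}(\R^2)$, subscripts on $F$, $u$, $v$ denote derivatives,
and $a,b\in C^1((0,\infty))$ are such that $a(t)$, $(ta(t))'$, $b(t)$ and
$(tb(t))'$ are positive. For $\xi\neq0$ put
\[
A(\xi):=a(|\xi|)I+\frac{a'(|\xi|)}{|\xi|}\,\xi\otimes\xi,\qquad
B(\xi):=b(|\xi|)I+\frac{b'(|\xi|)}{|\xi|}\,\xi\otimes\xi .
\]
The eigenvalues of $A(\xi)$ are $a(t)$ and $(ta(t))'$ at $t=|\xi|$, so $A(\xi)$ is
positive definite, and so is $B(\xi)$. Critical points are governed by the
following alternatives.
\begin{itemize}
\item[(A)] Either $\nabla u$ never vanishes, or $a\in C([0,\infty))$ and
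$ta(t)\in C^1([0,\infty))$. In the second case $A(0):=a(0)I$.
\item[(B)] The same holds with $v,b,B$ in place of $u,a,A$.
\end{itemize}
When no argument is shown, $A$ and $B$ mean $A(\nabla u(x))$ and $B(\nabla v(x))$.

Let $c_{ij}(x):=F_{ij}(u(x),v(x))$ if this derivative exists, and $c_{ij}(x):=0$
otherwise. These functions are Borel and locally bounded. As in \cite{D}, the two
mixed derivatives are identified: $F_{12}$ is their common value. A sign condition
on $F_{12}$ in the image $\Im(u,v)$ of the map $(u,v)$ is taken literally, so that
$F_{12}$ exists there. A looser reading is treated in Remark~\ref{readings}.

\begin{defn}
A solution of \eqref{system} is \emph{monotone} if $u_n>0>v_n$ in $\R^n$.
\end{defn}

\begin{defn}\label{defstable}
A solution of \eqref{system} is \emph{stable} if
\[
Q(\phi,\psi):=\int_{\R^n}A\nabla\phi\cdot\nabla\phi+B\nabla\psi\cdot\nabla\psi
+c_{11}\phi^2+2c_{12}\phi\psi+c_{22}\psi^2\,dx\ \ge0
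\]
for all $\phi,\psi\in C_0^\infty(\R^n)$.
\end{defn}

\begin{theorem}\label{main}
Let $(u,v)$ be a weak solution of \eqref{system} with $u,v\in C^1(\R^n)$ and
$\nabla u,\nabla v\in W^{1,2}_{loc}(\R^n)$, and let {\rm(A)} and {\rm(B)} hold.
Suppose that either
\begin{equation}\label{mon}
(u,v)\text{ is monotone and }F_{12}\ge0\text{ in }\Im(u,v),
\end{equation}
or
\begin{equation}\label{stab}
(u,v)\text{ is stable and }F_{12}\le0\text{ in }\Im(u,v).
\end{equation}
Suppose also that
\begin{equation}\label{EE}
\liminf_{R\to\infty}E(R)=0,\qquad
E(R):=\frac1{\log^2R}\int_{B_R\setminus B_{\sqrt R}}
\frac{|A|\,|\nabla u|^2+|B|\,|\nabla v|^2}{|x|^2}\,dx .
\end{equation}
Then $u(x)=\overline u(\omega_u\cdot x)$ and $v(x)=\overline v(\omega_v\cdot x)$
for some $\overline u,\overline v:\R\to\R$ and $\omega_u,\omega_v\in S^{n-1}$.

If, in addition, $F_{12}\neq0$ at some point of $\Im(u,v)$, then one can take
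$\omega_u=\omega_v$.
\end{theorem}

Two hypotheses are weaker than in \cite{D}. We do not ask $u$ and $v$ to be $C^2$
away from their critical points. Also, our condition for $\omega_u=\omega_v$
follows from either of \cite[(1.15), (1.16)]{D}, whichever strict sign is intended
in the latter.

\begin{rem}\label{counter}
For $F\in C^2$, Definition~\ref{defstable} is that of \cite{D}. For other $F$,
\cite[(1.11)]{D} discards \emph{all three} coefficients outside the set $\Duv$ of
points $x$ such that $F_{11}$, $F_{12}$, $F_{22}$ all exist at $(u(x),v(x))$,
whereas we discard only the missing ones. This change is needed, since with the
former convention the stable case of the theorem is false. Take $n=2$, $a=b=1$ and
\[
F(s,t)=-\tfrac12s^2+t|t|,\qquad u=\sin x_1+\sin x_2,\qquad v=0 .
\]
Then \eqref{system} and \eqref{EE} hold and $F_{12}\equiv0$. Since $F_{22}(s,0)$
never exists, $\Duv$ is empty and \cite[(1.11)]{D} holds trivially. Yet $u$ is not
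one-dimensional. The step of \cite{D} that fails is the assertion that
$\nabla u=\nabla v=0$ a.e.\ outside $\Duv$. Whenever that assertion is true, our
proof also works with the convention of \cite{D}; see Remark~\ref{readings}.
\end{rem}

We know of three earlier routes to results of this kind. The proof in \cite{D}
follows \cite{SZ,FSV}. It bounds the curvatures of the level sets and the
tangential gradients of $|\nabla u|$ and $|\nabla v|$, separately for monotone and
for stable solutions. Such a bound also underlies the recent paper \cite{ScV}. The
second route goes back to \cite{BCN} and is developed for systems in \cite{FG,Fa}.
It applies a Liouville theorem to quotients, and needs a solution of the
linearized problem with nonvanishing components. For stable solutions this is
constructed in \cite{FG} from Dirichlet eigenfunctions on large balls, while in
the quasilinear setting of \cite{Fa} its existence is the definition of stability.
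The third route \cite{SV,BD} compares energies under piecewise Lipschitz
deformations of the domain.

Our argument needs none of these tools. Cut-offs of a directional derivative
$(u_e,v_e)$ make $Q$ arbitrarily small, and taking absolute values, with a suitable
relative sign, does not increase $Q$. Since $Q\ge0$, the absolute values must solve
the linearized system. Hence $|u_e|$ is a nonnegative supersolution of a
\emph{scalar} equation, and $e$ can be chosen to make it vanish at any given point.

The ingredients have clear precedents. The mechanism is the classical one by which
a ground state has a sign. The closest work is that of Pinchover \cite{P}, based on
\cite{PT}, who applies it to cut-offs of the positive part of a solution of a
scalar, locally uniformly elliptic equation; \cite{SV} uses a nonlinear analogue.
Signed absolute values are applied to eigenfunctions of systems in \cite{FG}.
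Identity \eqref{picone} is a form of Picone's identity, the logarithmic cut-off is
the standard one used in \cite{D}, and the observation that the flat level sets
cannot cross is from \cite{FSV}. What we add is that this mechanism handles the
coupled, degenerate problem directly, and that $\omega_u=\omega_v$ can be read off
from the first equation, with no further use of stability.

Section~\ref{s:useful} contains the linearized system and the one identity we
need. Monotone solutions are reduced to stable ones in Section~\ref{s:mon}, and the
main step is in Section~\ref{s:stable}. Sections~\ref{s:level} and~\ref{s:proof}
finish the proof, and Section~\ref{s:appl} deduces the planar result. The appendix
matters only when $F\notin C^2$.

\section{Some useful results}\label{s:useful}

From now on $(u,v)$ is a weak solution with the regularity in Theorem~\ref{main},
(A) and (B) hold, and $F_{12}$ exists in $\Im(u,v)$. Then, almost everywhere,
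\begin{equation}\label{chain}
\nabla\big(F_1(u,v)\big)=c_{11}\nabla u+c_{12}\nabla v,\qquad
\nabla\big(F_2(u,v)\big)=c_{12}\nabla u+c_{22}\nabla v .
\end{equation}
This is the ordinary chain rule if $F\in C^2$, and Lemma~\ref{lemchain} in general.

Let $X$ be the space of bounded, compactly supported functions in $W^{1,2}(\R^n)$.

\begin{lemma}\label{lemid}
The matrices $A,B$ are continuous in $x$. If $e\in S^{n-1}$ and $\eta,\zeta\in X$,
then
\begin{equation}\label{picone}
Q(\eta u_e,\zeta v_e)=\int_{\R^n}u_e^2\,A\nabla\eta\cdot\nabla\eta
+v_e^2\,B\nabla\zeta\cdot\nabla\zeta-c_{12}u_ev_e(\eta-\zeta)^2\,dx .
\end{equation}
\end{lemma}

\begin{proof}
The map $\xi\mapsto a(|\xi|)\xi$ is $C^1$ away from $0$, with Jacobian $A(\xi)$. In
the second case of (A) it is $C^1$ at $0$ too, because $(ta(t))'\to a(0)$ and so
$ta'(t)\to0$ as $t\to0$. It is therefore $C^1$ near the range of $\nabla u$, and
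likewise for $b$ and $v$. Thus $A,B$ are continuous, and by the Sobolev chain rule
and \eqref{chain} we may differentiate \eqref{system}:
\begin{equation}\label{lin}
\dv(A\nabla u_e)=c_{11}u_e+c_{12}v_e,\qquad
\dv(B\nabla v_e)=c_{12}u_e+c_{22}v_e .
\end{equation}
The coefficients are locally bounded, so by density test functions in $X$ are
allowed. Test the two equations with $\eta^2u_e$ and $\zeta^2v_e$, use
\[
A\nabla u_e\cdot\nabla(\eta^2u_e)
=A\nabla(\eta u_e)\cdot\nabla(\eta u_e)-u_e^2\,A\nabla\eta\cdot\nabla\eta
\]
and its analogue for $v$, and add.
\end{proof}

By the same density argument, stability gives $Q\ge0$ on $X\times X$.

We shall also use the textbook \emph{strong maximum principle}. Let $\Omega$ be
open and connected, let $M$ be a continuous positive definite matrix field on
$\Omega$, and let $c\in L^\infty_{loc}(\Omega)$. If
$0\le w\in C(\Omega)\cap W^{1,2}_{loc}(\Omega)$ satisfies
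$-\dv(M\nabla w)+cw\ge0$ weakly and vanishes at one point, then $w\equiv0$. This is
\cite[Theorem 8.19]{GT}, applied on small balls to $-w$ with $c^+$ in place of $c$.

\section{Monotone solutions}\label{s:mon}

\begin{prop}\label{propmon}
If \eqref{mon} holds, then $(u,v)$ is stable.
\end{prop}

\begin{proof}
Given $\phi,\psi\in C_0^\infty(\R^n)$, take $e=e_n$, $\eta=\phi/u_n$ and
$\zeta=\psi/v_n$ in \eqref{picone}. The left side is $Q(\phi,\psi)$, and the right
side is nonnegative because $c_{12}u_nv_n\le0$.
\end{proof}

\section{Stable solutions}\label{s:stable}

\begin{prop}\label{key}
Suppose that $(u,v)$ is stable, that $c_{12}$ does not change sign, and that
\eqref{EE} holds. Then for every $e\in S^{n-1}$
\begin{equation}\label{abs}
-\dv(A\nabla|u_e|)+c_{11}|u_e|=|c_{12}v_e|\ge0\qquad\text{weakly in }\R^n .
\end{equation}
\end{prop}

\begin{proof}
Choose $\theta=\pm1$ with $\theta c_{12}=-|c_{12}|$. For $R>1$ let $\eta$ equal $1$
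in $B_{\sqrt R}$, $0$ outside $B_R$, and $2-2\log|x|/\log R$ in between. Then
\begin{equation}\label{small}
Q(\eta|u_e|,\theta\eta|v_e|)\le Q(\eta u_e,\eta v_e)\le4E(R).
\end{equation}
Indeed, the two values of $Q$ differ only in the mixed term, where
$\theta c_{12}|u_ev_e|\le c_{12}u_ev_e$. The second inequality is \eqref{picone}
with $\zeta=\eta$.

Fix $\phi\in C_0^\infty(\R^n)$ and $t\in\R$. Once $B_{\sqrt R}$ contains the
support of $\phi$, stability and \eqref{small} give
\begin{align*}
0&\le Q(\eta|u_e|+t\phi,\theta\eta|v_e|)\\
&\le4E(R)+2t\int_{\R^n}\Big(A\nabla|u_e|\cdot\nabla\phi+c_{11}|u_e|\phi
-|c_{12}v_e|\phi\Big)dx+t^2Q(\phi,0).
\end{align*}
By \eqref{EE} the term $4E(R)$ can be dropped. As $t\in\R$ is arbitrary, the
integral vanishes.
\end{proof}

\begin{corollary}\label{local}
Under the same hypotheses, $\nabla u/|\nabla u|$ is locally constant in
$\{\nabla u\neq0\}$, and likewise for $v$.
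\end{corollary}

\begin{proof}
Let $\Omega\subset\{\nabla u\ne0\}$ be a ball with center $x_0$. The matrix $A$ is
positive definite in $\Omega$. For each $e\perp\nabla u(x_0)$ the supersolution
$|u_e|$ vanishes at $x_0$, hence in all of $\Omega$. So $\nabla u$ is parallel to
$\nabla u(x_0)$ in $\Omega$, and the claim follows by continuity. The hypotheses
are symmetric in $u$ and $v$.
\end{proof}

\begin{rem}
If $u\in C^2(\{\nabla u\ne0\})$, as in \cite{D}, even the maximum principle can be
avoided. With $x_0$ and $e$ as above, let $q=\nabla u_e(x_0)$. As $r\to0^+$, the
functions $|u_e(x_0+rx)|/r$ tend to $|q\cdot x|$ with locally bounded gradients, so
\eqref{abs} gives $\dv\big(A(\nabla u(x_0))\nabla|q\cdot x|\big)=0$. For $q\ne0$
the left side is a nonzero measure on $q^\perp$, so $q=0$. Thus $(D^2u)e=0$
whenever $e\perp\nabla u\neq0$, which says that $\nabla u/|\nabla u|$ has zero
derivative.
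\end{rem}

\section{Level set analysis}\label{s:level}

It remains to cross the critical set, where the equation may degenerate.

\begin{lemma}\label{flat}
If $w\in C^1(\R^n)$ and $\nabla w/|\nabla w|$ is locally constant in
$\{\nabla w\ne0\}$, then $w$ is a function of $\omega\cdot x$ for some
$\omega\in S^{n-1}$.
\end{lemma}

\begin{proof}
Let $p=\nabla w(x_0)\ne0$ and $H=x_0+p^\perp$. The set $\{x\in H:\nabla w(x)=p\}$
is closed. It is also open in $H$, since near each of its points $w$, and hence
$\nabla w$, depends only on $p\cdot x$. So $\nabla w=p$ on all of $H$. Two
nonparallel values of $\nabla w$ would thus be taken on two intersecting
hyperplanes, which is absurd. Hence all values of $\nabla w$ lie on one line
$\R\omega$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s:proof}

By Proposition~\ref{propmon}, under either \eqref{mon} or \eqref{stab} the solution
is stable and $c_{12}$ does not change sign. Corollary~\ref{local} and
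Lemma~\ref{flat} then give $u=\overline u(\omega_u\cdot x)$ and
$v=\overline v(\omega_v\cdot x)$.

Now let $F_{12}(s_0,t_0)\ne0$, where $(s_0,t_0)=(u(x_0),v(x_0))$. Since $u$ depends
only on $\omega_u\cdot x$, the first equation in \eqref{system} shows that
$F_1(u,v)$ does too. Hence
\[
F_1(s_0,v(x))=F_1(s_0,t_0)\qquad\text{for }x\in H:=x_0+\omega_u^\perp .
\]
But $t_0$ is an isolated solution of $F_1(s_0,t)=F_1(s_0,t_0)$ and $v(H)$ is
connected, so $v=t_0$ on $H$. Either $\omega_v=\pm\omega_u$, or $\omega_v\cdot x$
takes every real value on $H$ and $v$ is constant. In both cases $v$ is a function
of $\omega_u\cdot x$. \qed

\section{An application}\label{s:appl}

We recover the planar result \cite[Theorem 7.1]{D}, by the same deduction as there.

\begin{theorem}
If $n=2$, condition \eqref{EE} in Theorem~\ref{main} can be replaced by the
following: $\nabla u$ and $\nabla v$ are bounded, and $t^2(ta(t))'$ and
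$t^2(tb(t))'$ are bounded near $t=0$.
\end{theorem}

\begin{proof}
The functions $ta(t)$ and $tb(t)$ are positive and increasing, so $t^2a(t)$ and
$t^2b(t)$ are bounded near $0$ as well. Hence $|A|\,|\nabla u|^2+|B|\,|\nabla v|^2$
is bounded, and $E(R)\le C/\log R$.
\end{proof}

For \eqref{model} one has $F=\frac12u^2v^2$ and $F_{12}=2uv>0$. The components of a
planar monotone solution with bounded gradients therefore depend on one common
variable, as found in \cite{BLWZ}.

\appendix
\section{Potentials that are not twice differentiable}

The classical chain rule can fail for a Lipschitz function of two variables
composed with a smooth map; see \cite{LM}. We check by a standard density point
argument that the existence of $F_{12}$ is enough to restore it.

\begin{lemma}\label{lemchain}
Let $u,v\in C^1(\R^n)$, and let $S$ be the set of $x$ such that $F_{12}$ exists at
$(u(x),v(x))$. Then \eqref{chain} holds a.e.\ in $S$.
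\end{lemma}

\begin{proof}
By symmetry we need only consider $f:=F_1(u,v)$, which is locally Lipschitz. By
Egorov's theorem, almost all of $S$ is covered by countably many compact sets
$K\subset S$ on which $(F_1(u,v+t)-f)/t\to c_{12}$ uniformly as $t\to0$. In
particular $c_{12}|_K$ is continuous. Almost every $x\in K$ is a density point of
$K$ at which $f$ is differentiable. Fix such an $x$ and set
$\xi:=\nabla f(x)-c_{12}(x)\nabla v(x)$. As $y\to x$ in $K$,
\begin{align*}
F_1(u(y),v(x))&=f(y)+c_{12}(y)\big(v(x)-v(y)\big)+o(|y-x|)\\
&=f(x)+\xi\cdot(y-x)+o(|y-x|).
\end{align*}
Since $F_1$ is locally Lipschitz and $\operatorname{dist}(x+h,K)=o(|h|)$, it
follows that
\[
F_1\big(u(x)+\nabla u(x)\cdot h,\,v(x)\big)=f(x)+\xi\cdot h+o(|h|)
\qquad\text{as }h\to0\text{ in }\R^n .
\]
If $\nabla u(x)=0$, this gives $\xi=0$. Otherwise it shows that $F_{11}$ exists at
$(u(x),v(x))$ and that $\xi=F_{11}\nabla u(x)$. Either way
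$\xi=c_{11}(x)\nabla u(x)$.
\end{proof}

\begin{rem}\label{readings}
The proof of Theorem~\ref{main} works for any locally bounded measurable $c_{ij}$
that satisfy \eqref{chain} and have $c_{12}$ of the required sign. It therefore
also covers the following two readings of \cite{D}, in which the sign of
$F_{12}(u,v)$ is imposed only on $\Duv$.

(i) In the stable case, one may use the coefficients $c_{ij}\chi_{\Duv}$ of
\cite{D} whenever they satisfy \eqref{chain}, that is, whenever the linearized
system \cite[(2.7)]{D} is valid. By Lemma~\ref{lemchain}, this is so if
$\nabla u=\nabla v=0$ a.e.\ outside $\Duv$.

(ii) In the monotone case no proviso is needed. The second derivatives of $F$ exist
a.e.\ in $\R^2$, and preimages of null sets under submersions are null. So
$\nabla u$ and $\nabla v$ are parallel a.e.\ outside $\Duv$. As $F_1$ and $F_2$ are
locally Lipschitz, the gradients of $f=F_1(u,v)$ and $g=F_2(u,v)$ are parallel to
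them at almost every such point. Thus \eqref{chain} holds if, outside $\Duv$, we
redefine $c_{11}:=\partial_nf/u_n$, $c_{22}:=\partial_ng/v_n$ and $c_{12}:=0$.
\end{rem}

\end{document}
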